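\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp decay and scattering for small solutions to the KP-I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rates of norm growth, pointwise decay and scattering for
the KP-I equation with small data in the Galilean-invariant space of
Harrop-Griffiths, Ifrim and Tataru. We also show that the solution itself
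decays like $t^{-1}$ if the data is integrable, and we disprove their
conjecture that the scattering state lies in the data space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the long time behavior of real solutions to the
Kadomtsev-Petviashvili equation (KP-I) \cite{KP},
\begin{equation}\label{kp}
\begin{cases}
\pa_tu+\pa_x^3u-\pa_x^{-1}\pa_y^2u+\pa_x(u^2/2)=0\\
u(0,x,y)=u_0(x,y),
\end{cases}
\qquad (x,y)\in\R^2 .
\end{equation}
Local solutions exist for data in $H^{1,0}$ and below \cite{GPW,GM}, and finite
energy solutions are global \cite{IKT}. By time reversal it is enough to study
$t>0$.

Let $S(t)$ be the linear evolution. It conjugates $y$ and $x\pa_x+y\pa_y$ to the
operators
\[
L_y=y+2t\pa_x^{-1}\pa_y,\qquad
S_0=x\pa_x+y\pa_y-3t\pa_x^3+t\pa_x^{-1}\pa_y^2 .
\]
Harrop-Griffiths, Ifrim and Tataru \cite{HIT} introduced the norm
\[
\|u\|_{X(t)}^2=\|u\|_{L^2}^2+\|u_{xxx}\|_{L^2}^2+\|L_y^2\pa_xu\|_{L^2}^2+\|S_0u\|_{L^2}^2,
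\]
which is unchanged by the Galilean symmetry $u\mapsto u(t,x-cy+c^2t,y-2ct)$.
They proved that if
\begin{equation}\label{data}
\|u_0\|_{X(0)}\le\eps\ll1,
\end{equation}
then the solution is global, with
\begin{equation}\label{hit1}
\|u(t)\|_{X(t)}\lesssim\eps\jb t^{C\eps},\qquad
\|u_x(t)\|_{L^\infty}\lesssim\eps t^{-\frac12}\jb t^{-\frac12},
\end{equation}
and that there is a scattering state $u_+$ with $\|u_+\|_{L^2}=\|u_0\|_{L^2}$ and
\begin{equation}\label{hit2}
\|u(t)-S(t)u_+\|_{L^2}\lesssim\eps^2t^{-\frac1{48}+C\eps}.
\end{equation}
For $u$ itself, \cite[Proposition 3.1]{HIT} gives $|u|\lesssim\eps t^{-\frac12}$
when $t\le1$ and $|u|\lesssim \eps t^{-\frac34+C\eps}$ when $t\geq 1$. They
conjectured that $u_+\in X(0)$.

Our first result sharpens these bounds under the same hypothesis. Below,
$P_\lambda$ localizes to $x$-frequencies of dyadic size $\lambda$.

\begin{theorem}\label{t:main}
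Let $u_0$ satisfy \eqref{data}. Then for $t>0$ we have the energy bounds
\begin{equation}\label{main-en}
\|u_{xxx}(t)\|_{L^2}+\|S_0u(t)\|_{L^2}\lesssim\eps,\qquad
\|L_y^2\pa_xu(t)\|_{L^2}\lesssim\eps+\eps^2\sqrt{\log\jb t},
\end{equation}
the pointwise bounds
\begin{equation}\label{main-pt}
\|u(t)\|_{L^\infty}\lesssim\eps t^{-\frac34},\qquad
\|u(t)\|_{L^\infty}\lesssim(\eps+\|u_0\|_{L^1})\,t^{-1},
\end{equation}
and the scattering bound
\begin{equation}\label{main-sc}
\|u(t)-S(t)u_+\|_{L^2}\lesssim\eps^2\jb t^{-\frac1{12}}.
\end{equation}
The scattering state satisfies
\begin{equation}\label{main-st}
\|\pa_x^3u_+\|_{L^2}+\|(x\pa_x+y\pa_y)u_+\|_{L^2}+\|y^2\pa_xP_{\ge1}u_+\|_{L^2}
+\sup_{\lambda<1}\|y^2\pa_xP_\lambda u_+\|_{L^2}\lesssim\eps .
\end{equation}
\end{theorem}

The $L^1$ norm in \eqref{main-pt} need not be small. The bound \eqref{main-st}
differs from the conjecture only in having a supremum over $\lambda$ in place of
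a square sum. Our second result shows that the square sum can diverge, so that
the conjecture is false, and that the rates above are optimal.

\begin{theorem}\label{t:sharp}
(i) Let $u_0\ne0$ satisfy \eqref{data} and $|\pa_x|^{-\frac25}u_0\in L^2$. (This
includes all small nonzero Schwartz functions.) With the unitary Fourier
transform, set
\[
F_\pm(k)=\int_\R|\hat u_+(\xi,k\xi\pm\sqrt3\,\xi|\xi|)|^2\,d\xi,\qquad
\kappa=\frac1{48}\big(\|F_+''\|_{L^2}^2+\|F_-''\|_{L^2}^2\big).
\]
Then $0<\kappa<\infty$, and
\begin{equation}\label{sharp-log}
\lim_{t\to\infty}\frac{\|u(t)\|_{X(t)}^2}{\log t}=\kappa,\qquad
y^2\pa_xu_+\notin L^2 .
\end{equation}
In particular $u_+\notin X(0)$.

(ii) For each small $\eps$ there is $u_0$ satisfying \eqref{data} such that
\[
\limsup_{t\to\infty}t^{\frac1{12}}(\log\log t)^4\|u(t)-S(t)u_+\|_{L^2}>0,\qquad
\limsup_{t\to\infty}t^{\frac34}(\log\log t)^2\|u(t)\|_{L^\infty}>0 .
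\]
\end{theorem}

The rate $t^{-1}$ in \eqref{main-pt} cannot be improved for any nonzero
solution, since by \eqref{main-sc} a fixed amount of mass stays in a ball of
radius $O(t)$.

We briefly place these results in context. For small data with stronger
localization, large time asymptotics were obtained by Hayashi and Naumkin
\cite{HN}, and more recently by Donmazov, Liu and Perry \cite{DLP} through
inverse scattering. For KP-II, which has no three wave resonances, Chen
\cite{Chen} has proved $L^2$ scattering for large localized data. We know of no
earlier improvement of \eqref{hit1} or \eqref{hit2} in the space $X$, nor of an
earlier $t^{-1}$ bound for $u$ that is uniform in space. Our proofs start from
the results of \cite{HIT} quoted above. They do not use integrability, and they
say nothing about large data.

The loss $t^{C\eps}$ in \eqref{hit1} comes from Gronwall's inequality with the
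coefficient $\|u_x\|_{L^\infty}\approx\eps/t$. The resonances of KP-I rule out a
global normal form \cite{Shatah} that would remove it. We get around this by
passing to coordinates $(z,s)$ in which $L_y\pa_x=\pa_s$. There \eqref{kp}
becomes Johnson's equation \cite{Johnson,LMS}, a KdV equation with a transverse
term that has coefficient $t^{-2}$. A wave with $z$-frequency $\lambda\le1$ and
$s$-frequency $\mu\geq 1$ nearly keeps its $s$-frequency when it interacts with
$u$, and the interaction is effective only at times $t\approx\mu/\lambda$.
Earlier, the wave moves quickly in $s$, and we use a local smoothing argument in
the style of Kato \cite{Kato}. Later, the KdV part dominates, and we use the KdV
normal form as a correction to the energy, as in \cite{HITW,IKoT}. Each wave is
thus amplified only once.

The logarithm has a different origin. The mass density $u^2$ spreads
self-similarly, and on each dyadic time interval it generates a mean flow at
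frequency $1/t$. These contributions to $L_y^2\pa_xu$ are almost orthogonal and
all have the same size.

The remaining sections carry out the following steps:
\begin{itemize}
\item Dyadic pointwise bounds without loss, under a bootstrap assumption.
\item Uniform energy estimates for $u_{xxx}$ and $S_0u$, which close the bootstrap.
\item Frequency localized estimates for $L_y^2\pa_xu$.
\item The scattering rate, by refining the quadratic correction of \cite{HIT}.
\item The $t^{-1}$ decay for integrable data.
\item The lower bounds of Theorem~\ref{t:sharp}.
\end{itemize}

\section{Klainerman-Sobolev estimates}\label{s:ks}

We write $\|\cdot\|$ for the $L^2$ norm. The letters $c$ and $C$ denote small and
large positive absolute constants, which may change from line to line; $\eps$ is
small in terms of all of them. For $t\le1$ the bounds
\eqref{main-en}--\eqref{main-sc} follow from the quoted results, so unless
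otherwise stated $t\ge1$. By $J$ we mean a subinterval of $[T,2T]$, $T\ge1$.

We set
\[
z=x-\frac{y^2}{4t},\qquad s=\frac y{2t},\qquad U(t,z,s)=u(t,x,y),\qquad q=\sqrt{2t}\,U .
\]
The map $u\mapsto q$ is unitary, $\pa_z=\pa_x$ and $\pa_s=L_y\pa_x$. With
\[
\cA_0=\pa_t+\pa_z^3,\qquad \cA=\cA_0-\frac1{4t^2}\pa_z^{-1}\pa_s^2,\qquad \cP=\cA+U\pa_z,
\]
the equation \eqref{kp} reads $\cP q=0$. Let $(\xi,\zeta)$ be dual to $(z,s)$.
The solutions of $\cA q=0$ are $E(t)g$, where $E(t)$ has symbol
$\exp i(t\xi^3-\frac{\zeta^2}{4t\xi})$. Equations involving $\cA$ are always
understood through Duhamel's formula. We define
\[
g=E(t)^{-1}q,\qquad w=\pa_z^{-1}q_{ss},\qquad L=z-3t\pa_z^2=e^{-t\pa_z^3}ze^{t\pa_z^3}.
\]
Under $u\mapsto q$ we have the correspondences
\begin{equation}\label{dict}
L_y^2\pa_xu\ \longmapsto\ w,\qquad
(S_0+\tfrac12)u\ \longmapsto\ Lq_z+\frac w{4t}=E(t)(zg_z),
\end{equation}
and $w$ solves
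\begin{equation}\label{w-eq}
\cA w=-\tfrac12(Uq)_{ss}=-Uw_z-U_sq_s .
\end{equation}
Let $E(t)g_+$ be the image of $S(t)u_+$. By \eqref{hit1} and \eqref{hit2},
\begin{equation}\label{known}
\|w\|\lesssim\eps t^{C\eps},\qquad \|U_z\|_{L^\infty}+\|\cA_0q\|\lesssim\eps t^{-1},\qquad
\|g-g_+\|\lesssim\eps^2t^{-\frac1{50}} .
\end{equation}

In this section we work on an interval $[1,T^*]$ where
\begin{equation}\label{boot}
\|q_{zzz}\|+\|Lq_z\|\le C_0\eps ,
\end{equation}
and we allow implicit constants to depend on $C_0$. Let $P_\lambda$ and $Q_\nu$,
$\lambda,\nu\in2^\Z$, be Littlewood-Paley projections in $z$ and $s$. We write
$q_\lambda=P_\lambda q$ and $q_{\lambda\nu}=P_\lambda Q_\nu q$, and set
\[
\nu_\lambda=\lambda^{\frac12}\jb\lambda^{\frac85},\qquad
\omega_{\lambda\nu}=\min\{\lambda,\lambda^{-1}\}^{\frac14}\min\{\nu/\nu_\lambda,\nu_\lambda/\nu\}^{\frac14}.
\]

\begin{proposition}\label{p:ks}
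Under \eqref{boot} we have
\begin{gather}
\|\pa_zU_{\lambda\nu}\|_{L^\infty}\lesssim\eps t^{-1}\omega_{\lambda\nu},\qquad
\|\pa_sq_{\lambda\nu}\|_{L^4}\lesssim\eps t^{-\frac14}\omega_{\lambda\nu}^{1/2},\label{ks1}\\
\|q_\lambda\|_{L^\infty_sL^2_z}\lesssim\eps\lambda^{\frac14}\jb\lambda^{-2},\qquad
\|q_\lambda\|_{L^\infty}\lesssim\eps\lambda^{\frac34},\qquad
\|U\|_{L^\infty}\lesssim\eps t^{-\frac34}.\label{ks2}
\end{gather}
In particular $\|U_sq_s\|\lesssim\eps^2t^{-1}$.
\end{proposition}

\begin{proof}
Suppose that $\theta=\lambda/\nu^2<1$. For $t\le\theta^{-50}$ the bound for $w$
gives $\|q_{\lambda\nu}\|\lesssim\eps\theta^{15/16}$. After that time
$\|q_{\lambda\nu}\|=\|g_{\lambda\nu}\|$ changes by $O(\eps^2\theta)$, by
\eqref{known}. Together with \eqref{boot} this yields
\[
\|q_{\lambda\nu}\|\lesssim\eps n,\qquad n:=\jb\lambda^{-3}\min\{1,\nu_\lambda/\nu\}^{\frac{15}8}.
\]
The first two bounds in \eqref{ks2} follow by Bernstein's inequality and
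summation in $\nu$.

If $h(z)$ has frequency $\lambda$, the dispersive estimate for the Airy flow gives
\begin{equation}\label{airy}
\|e^{-t\pa_z^3}h\|_{L^\infty}\lesssim(t\lambda)^{-\frac12}\|h\|_{L^1}
\lesssim t^{-\frac12}\lambda^{-1}\|h\|^{\frac12}\|\jb{\lambda z}h\|^{\frac12}.
\end{equation}
We apply this for each $s$ to $h=e^{t\pa_z^3}q_{\lambda\nu}$, for which
$\|\jb{\lambda z}h\|\lesssim\|q\|+\|Lq_z\|\lesssim\eps$. By the Cauchy-Schwarz and
Bernstein inequalities in $s$,
\[
\|q_{\lambda\nu}\|_{L^\infty}\lesssim\nu^{\frac12}\|q_{\lambda\nu}\|_{L^2_sL^\infty_z}
\lesssim\eps t^{-\frac12}\lambda^{-1}\nu^{\frac12}n^{\frac12}.
\]
Interpolating with $L^2$ we get
$\|\pa_sq_{\lambda\nu}\|_{L^4}\lesssim\eps t^{-1/4}\lambda^{-1/2}\nu^{5/4}n^{3/4}$.
These two bounds imply \eqref{ks1}. Finally,
$\|U_\lambda\|_{L^\infty}\lesssim\eps\min\{t^{-1/2}\lambda^{3/4},t^{-1}\lambda^{-3/4}\}$,
which sums to $\eps t^{-3/4}$.
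\end{proof}

For dyadic $K\ge1$ we introduce the truncations
\[
q^K=P_{[K^{-1},K]}Q_{\le K}q,\qquad U^K=(2t)^{-\frac12}q^K .
\]
By \eqref{ks1},
\begin{equation}\label{trunc}
t\|\pa_z(U-U^K)\|_{L^\infty}+t^{\frac14}\|\pa_s(q-q^K)\|_{L^4}\lesssim\eps K^{-c}.
\end{equation}
We will often meet bounds of the form $K^{-c}+K^C\eta^c$ with $\eta\le1$. Taking
$K$ comparable to a small negative power of $\eta$ turns such a bound into
$\eta^c$, with a smaller $c$. We call this \emph{optimizing in $K$}.

\begin{lemma}\label{l:core}
Let $G=\pa_z^j\pa_s^kU^K$, for fixed $j\in\Z$ and $k\ge0$. Then
\begin{gather}
\|\jb{z/t}G\|_{L^\infty\cap L^2_sL^\infty_z}\lesssim\eps K^Ct^{-1},\label{core1}\\
\|G\|_{L^\infty_sL^2_z}+t\|\cA_0G+(UG)_z\|_{L^\infty_sL^2_z}\lesssim\eps K^Ct^{-\frac12},\label{core2}\\
\Big(\sum_{n\in\Z}\ \sup_{t\in J,\ z\in\R,\ |s-n|\le1}|G|^4\Big)^{\frac14}\lesssim\eps K^CT^{-1}.\label{core3}
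\end{gather}
\end{lemma}

\begin{proof}
Let $f=\sqrt{2t}\,G$. The functions $f$, $Lf$, $t\cA_0f$ and their derivatives are
$O(\eps K^C)$ in $L^2$, hence also in the mixed norms given by Bernstein's
inequality. Now \eqref{core1} follows from \eqref{airy} and $zf=Lf+3tf_{zz}$. For
\eqref{core2} it remains to bound $U_zG+UG_z$. Here we use \eqref{known},
\eqref{core1} and $\|U\|_{L^\infty_sL^2_z}\lesssim\eps t^{-1/2}$.

For \eqref{core3}, fix $t_1\in J$. By \eqref{airy} and Duhamel's formula for
$\cA_0$ at fixed $s$,
\[
|G(t,z,s)|^4\lesssim\eps^2K^CT^{-4}\Big(\|f(t_1,\cdot,s)\|_{L^2_z}
+\int_J\|\cA_0f(t',\cdot,s)\|_{L^2_z}\,dt'\Big)^2 .
\]
We sum in $n$ using the Sobolev embedding on unit intervals in $s$.
\end{proof}

We also need smooth, real, even dyadic multipliers $\Pi_\lambda(\xi)$, $\lambda\le1$,
and $\Theta_\mu(\zeta)$, $\mu\ge1$, with $\sum\Pi_\lambda^2=\sum\Theta_\mu^2=1$. Here
$\Pi_1$ covers all $|\xi|\gtrsim1$, $\Theta_1$ covers all $|\zeta|\lesssim1$, and the
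others are dilates of one function supported in $\frac12\le|\cdot|\le2$. We set
\[
\|v\|_\flat=\sup_{\lambda\le1}\|\Pi_\lambda v\|\le\|v\| .
\]
A multiplier $M(\xi)$ has \emph{order zero} if $|\pa^jM|\lesssim_j|\xi|^{-j}$.

\begin{lemma}\label{l:comm}
If $M$ has order zero, then
\[
\|[M,U]v_z\|\lesssim\eps t^{-1}\|v\|_\flat,\qquad
\|[M,U-U^K]v_z\|\lesssim\eps K^{-c}t^{-1}\|v\|_\flat .
\]
\end{lemma}

\begin{proof}
By \eqref{ks1} it suffices to show that
$\|[M,U_{\lambda\nu}]v_z\|\lesssim\jb{\log\lambda}\|\pa_zU_{\lambda\nu}\|_{L^\infty}\|v\|_\flat$.
For $P_{\le16\lambda}v$ we estimate the two terms of the commutator separately,
using $\|P_{\le16\lambda}v_z\|\lesssim\lambda\|v\|_\flat$. For $P_{\lambda'}v$ with
$\lambda'>16\lambda$ we may localize $M$ to $|\xi|\approx\lambda'$, where its kernel
has first moment $O(1/\lambda')$. This gives the bound
$\|\pa_zU_{\lambda\nu}\|_{L^\infty}\|P_{\lambda'}v\|$, and the outputs are almost
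orthogonal.
\end{proof}

\section{Energy estimates}\label{s:en}

Here we close the bootstrap \eqref{boot}. If $a\in L^\infty L^2$ and
$\cP a\in L^1L^2$, then Friedrichs' lemma in the $z$ variable shows that $a$ is
continuous in $L^2$ and that
\begin{equation}\label{energy}
\frac d{dt}\|a\|^2=\int U_z|a|^2+2\Re\jb{\cP a,a}.
\end{equation}
Integrals with no domain shown are over $(z,s)\in\R^2$. Let
$\|a\|_J=\sup_J(\|a\|+t\|\cP a\|)$. By Lemma~\ref{l:comm}, multipliers of order
zero are bounded in this norm. We use the KdV normal form in the following way.

\begin{lemma}\label{l:nf}
Assume \eqref{boot}, and let $G$ be as in Lemma~\ref{l:core}. Let $a_i$ have
frequencies $|\xi|\gtrsim\ell_i$, $i=1,2$, with $T\ell_1\gtrsim1$, and set
$A_i=\pa_z^{-1}a_i$. Then
\[
\Big|3\int_J\!\int G_za_1a_2\,dt-\cT\Big|\lesssim
\frac{\eps K^C}{(T\ell_1)^{\frac12}\ell_2}\|a_1\|_J\|a_2\|_J ,
\]
where
\[
\cT=\int_J\frac1{4t^2}\int G\,\big(A_2\pa_z^{-1}\pa_s^2A_1+A_1\pa_z^{-1}\pa_s^2A_2\big)\,dt .
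\]
\end{lemma}

\begin{proof}
If $\xi_0+\xi_1+\xi_2=0$ then $\xi_0^3+\xi_1^3+\xi_2^3=3\xi_0\xi_1\xi_2$. Therefore
\[
\begin{split}
3\int_J\!\int G_za_1a_2\,dt=\cT&-\Big[\int GA_1A_2\Big]_{\pa J}
+\int_J\!\int\big(\cA_0G+(UG)_z\big)A_1A_2\,dt\\
&+\int_J\!\int G\,(A_2\cP A_1+A_1\cP A_2)\,dt .
\end{split}
\]
As $\cA A_i\in L^\infty L^2$, this is justified by Fourier truncation of $A_i$; the
bounds for $\cT$ given below allow us to pass to the limit in that term. For the
second and third terms on the right we use \eqref{core2} and
$\|A_1\|_{L^2_sL^\infty_z}\lesssim\ell_1^{-1/2}\|a_1\|$. For the last we use
\eqref{core1}.
\end{proof}

\begin{proposition}\label{p:en}
There is an absolute constant $C_0$ such that \eqref{boot} holds for all $t\ge1$.
\end{proposition}

\begin{proof}
We assume \eqref{boot} on $[1,T^*]$ and improve the constant. Let
\begin{equation}\label{r-def}
r=Lq_z-3tU_zq+\tfrac12q .
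\end{equation}
By the equation, $r_0:=r+\frac3{4t}w$ equals $(3t\pa_t+z\pa_z+\frac12)q$. Commuting
this vector field through $\cP q=0$ gives
\begin{equation}\label{r0-eq}
\cA r_0+(Ur_0)_z=-\frac w{2t^2}.
\end{equation}
Using \eqref{w-eq}, and also differentiating $\cP q=0$, we obtain
\[
\cP r=-U_zr+\frac w{4t^2}+\frac3{4t}(U_sq_s-U_zw),\qquad
\cP q_{zzz}=-4U_zq_{zzz}-3U_{zz}q_{zz}.
\]
Since $\|U_{zz}q_{zz}\|\lesssim\|U_z\|_{L^\infty}\|q_{zzz}\|$, we have
$\|r\|_J+\|q_{zzz}\|_J\lesssim\eps$. By \eqref{energy},
\[
\frac d{dt}\|r\|^2=-\int U_zr^2+\frac{\jb{w,r}}{2t^2}+O(\eps^3t^{-\frac32}),\qquad
\frac d{dt}\|q_{zzz}\|^2=-7\int U_zq_{zzz}^2 .
\]
We claim that
\begin{equation}\label{en-claim}
\Big|\int_J\!\int U_za^2\,dt\Big|\lesssim\eps^3T^{-c},\qquad a\in\{r,q_{zzz}\}.
\end{equation}
Summing over dyadic $T$ then gives
$\|Lq_z\|^2+\|q_{zzz}\|^2\le CC_0\eps^2+O_{C_0}(\eps^3)$, with $C$ independent of
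$C_0$. This closes the bootstrap.

By \eqref{trunc} and optimization in $K$, it is enough to prove \eqref{en-claim}
for $U^K$, with a loss $K^C$ and with $K$ a small power of $T$. We may take $T$
large. With $\ell\approx T^{-5/6}$ we decompose
\[
a=a_0+a_1+a_2,\qquad a_0=P_{\le\ell}a,\qquad a_2=P_{>1/(16K)}a .
\]

\textbf{A. Terms containing $a_0$.} If $a=q_{zzz}$ then $\|a_0\|\lesssim\eps\ell^3$.
If $a=r$ we write $r=zq_z+\frac12q-3tq_{zzz}-\frac32t(Uq)_z$. We commute $z$ with
$P_{\le\ell}$ and use \eqref{ks2} and \eqref{core1} to get
\[
\|U_z^Ka_0\|\lesssim\eps^2K^C\big(\ell^{\frac54}+T^{-1}\ell^{\frac14}+\ell^3+\ell T^{-\frac34}\big)
\lesssim\eps^2K^CT^{-\frac{25}{24}},
\]
which suffices.

\textbf{B. Terms containing $a_1$ but not $a_0$.} Let $\rho=\jb{z/t}^{-1}$. If $M$ has
order zero and is supported in $|\xi|\gtrsim\ell$, then
\begin{equation}\label{ass}
\|\rho\,\jb{\pa_z}^{-2}\pa_z^{-2}Ma_{ss}\|\lesssim\eps T^{1+C\eps}.
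\end{equation}
Indeed, $\pa_s^2q_{zzz}=\pa_z^4w$, while
\[
r_{ss}=zw_{zz}+\tfrac12w_z-3t\pa_z^4w-3t(Uw)_{zz}+3t(U_zw-U_sq_s)_z .
\]
The factor $z$ costs $T$. Its commutator with the multiplier costs $\ell^{-1}\le T$,
and so does a factor $\pa_z^{-1}$. This proves \eqref{ass}.

By frequency support, $\int U^K_za_1^2=0$, and in $\int U_z^Ka_1a_2$ we may
restrict $a_2$ to $|\xi|\lesssim K$. We apply Lemma~\ref{l:nf}. The error is
$O(\eps^3K^CT^{-1/12})$, and \eqref{core1} and \eqref{ass} give
\[
|\cT|\lesssim\eps^3K^CT^{-2}\ell^{-1}T^{1+C\eps}\approx\eps^3K^CT^{-\frac16+C\eps}.
\]

\textbf{C. The term $a_2^2$.} Now the error in Lemma~\ref{l:nf} is
$O(\eps^3K^CT^{-1/2})$. With $h=\pa_z^{-2}a_2$, integration by parts gives
\[
\cT=\int_J\frac1{4t^2}\int\big(U^K_zh_s^2-2U^K_sh_zh_s\big)\,dt .
\]
By \eqref{ass},
\[
\int\rho h_s^2=-\int\rho\,hh_{ss}\lesssim\|\jb{\pa_z}^2h\|\,\|\rho\jb{\pa_z}^{-2}h_{ss}\|
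\lesssim\eps^2K^CT^{1+C\eps}.
\]
Hence $|\cT|\lesssim\eps^3K^CT^{-1+C\eps}$ by \eqref{core1}, and \eqref{en-claim} follows.
\end{proof}

From now on the results of Section~\ref{s:ks} hold for all $t\ge1$. In view of
\eqref{dict} and \eqref{ks2}, we have proved the first bound in \eqref{main-en}
and the first bound in \eqref{main-pt}.

\section{Estimates for the Galilean vector field}\label{s:w}

In this section we bound the pieces $w_{\lambda\mu}=\Pi_\lambda\Theta_\mu w$,
$\lambda\le1\le\mu$. Since $w_{\lambda\mu}=E(t)\pa_z^{-1}\pa_s^2\Pi_\lambda\Theta_\mu g$,
very late times are covered by \eqref{known}:
\begin{equation}\label{late}
\big|\,\|w_{\lambda\mu}(t)\|-\|w_{\lambda\mu}(t_{\lambda\mu})\|\,\big|\lesssim\eps^2\lambda/\mu,
\qquad t\ge t_{\lambda\mu}:=(\mu/\lambda)^{150}.
\end{equation}
Let $k_\mu$ be the convolution kernel of $\Theta_\mu$. From \eqref{w-eq},
$w_z=q_{ss}$ and $\int k_\mu''=0$ we get
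\begin{equation}\label{R-def}
R_\mu:=\cP\Theta_\mu w=-\frac1{\sqrt{8t}}\int_\R k_\mu''(h)\big(q(s-h)-q(s)\big)^2\,dh ,
\end{equation}
and therefore
\begin{equation}\label{wlm-eq}
\cP w_{\lambda\mu}=[U,\Pi_\lambda]\pa_z\Theta_\mu w+\Pi_\lambda R_\mu .
\end{equation}
The source $R_\mu$ is small when $\mu$ is large. It is also small at low
frequencies $\lambda$, except when $\lambda t\approx1$. To express this we set
\[
\gamma_\lambda(t)=\lambda+\min\{\lambda t,(\lambda t)^{-1}\}.
\]

\begin{lemma}\label{l:R}
We have $\|R_\mu\|\lesssim\eps^2t^{-1}\mu^{-c}$ and
$\|\Pi_\lambda R_\mu\|\lesssim\eps^2t^{-1}\mu^{-c}\gamma_\lambda^c$. For $\mu\ge2$ the
first bound remains true with $\Theta_\mu$ replaced by $1_{\pm\zeta>0}\Theta_\mu$.
\end{lemma}

\begin{proof}
We always have $\|R_\mu\|\lesssim t^{-1/2}\|q_s\|_{L^4}^2\lesssim\eps^2t^{-1}$. If
$\mu\ge2$ then $\int h^2k_\mu''\,dh=0$, so we may subtract $h^2q_s^2$ from the square
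in \eqref{R-def}. By \eqref{ks1},
$\|q(\cdot-h)-q+hq_s\|_{L^4}\lesssim\eps t^{-1/4}|h|^{1+c}$. This gives the first
bound, and applies equally to $1_{\pm\zeta>0}\Theta_\mu$.

Next, let $f_1(z),f_2(z)$ have frequencies $K^{-1}\lesssim|\xi|\lesssim K$, and let
$\lambda\ll K^{-1}$. Then
\begin{equation}\label{bil}
\|\Pi_\lambda(f_1f_2)\|_{L^2_z}\lesssim K^C\frac{\lambda^{\frac12}}{\jb{\lambda t}}
\prod_{i=1,2}\big(\|f_i\|_{L^2_z}+\|Lf_i\|_{L^2_z}\big).
\end{equation}
To see this, write $\hat f_i=e^{it\xi^3}\hat h_i$, so that the factors on the right
are comparable to $\|\hat h_i\|_{H^1}$. In the convolution $\hat f_1*\hat f_2(\xi)$
the phase has derivative $3t\xi(2\xi_1-\xi)$, of size $\gtrsim t\lambda/K$. If
$\lambda t\ge1$ we integrate by parts once. In either case we conclude by the
Cauchy-Schwarz inequality.

If we replace $q$ by $q^K$ in \eqref{R-def}, the error is $O(\eps^2t^{-1}K^{-c})$ by
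\eqref{trunc}. What remains is $t^{-1/2}$ times an average of products of
$s$-translates of $q^K_s$. By \eqref{bil} and Bernstein's inequality in $s$,
\[
\|\Pi_\lambda R_\mu\|\lesssim\eps^2t^{-1}\big(K^{-c}+K^C\gamma_\lambda^{1/2}\big).
\]
When $\gamma_\lambda\ll1$ we optimize in $K$; the condition $\lambda\ll K^{-1}$ holds
because $\lambda\le\gamma_\lambda$. A geometric mean with the first bound completes
the proof.
\end{proof}

We now come to the main estimate.

\begin{proposition}\label{p:w}
There is a sequence $b_\mu$ with $\sum b_\mu^2\lesssim\eps^2$ such that
\begin{equation}\label{w-main}
\|w_{\lambda\mu}(t)\|\le\|w_{\lambda\mu}(1)\|+\eps\,b_\mu\min\{1,\lambda t\}^c,
\qquad t\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mu$ and a finite interval $[1,T^*]$. Let $v=\Theta_\mu w$ and
\[
B=\sup_{[1,T^*]}\|v\|_\flat+\eps\mu^{-c_1},
\]
where $c_1$ is half the exponent in Lemma~\ref{l:R}. If $M$ has order zero, then by
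Lemmas~\ref{l:comm} and \ref{l:R},
\begin{equation}\label{PMv}
\|\cP Mv\|\lesssim\eps Bt^{-1}.
\end{equation}

\textbf{A. Local smoothing.} Let $M$ have order zero, with compact support in
$0<|\xi|\lesssim\Lambda$, and suppose that $T\Lambda\lesssim\mu$. We claim that, for $G$ as
in Lemma~\ref{l:core},
\begin{equation}\label{ls}
\int_J\|G\,Mv\|\,dt\lesssim\eps K^C\Big(\frac{T\Lambda}\mu\Big)^{\frac14}N,\qquad
N:=\sup_J\|Mv\|+\eps B .
\end{equation}
For $\mu=1$ this follows from \eqref{core2} and Bernstein's inequality in $z$.

For $\mu\ge2$, let $f$ be the restriction of $Mv$ to one of the four quadrants of
the $(\xi,\zeta)$ plane. By the last part of Lemma~\ref{l:R} it obeys \eqref{PMv}.
Choose a real Schwartz function $\varphi\ge1$ on $[-1,1]$ with $\hat\varphi$
supported in $[-\frac14,\frac14]$. Let $\varphi_n=\varphi(s-n)$, and let $\chi_n$ be
the primitive of $\varphi_n^2$ that vanishes at $-\infty$. Then
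\[
\frac d{dt}\int\chi_n|f|^2=\int\chi_n\big(U_z|f|^2+2\Re(\bar f\,\cP f)\big)
-\frac1{2t^2}\jb{\pa_z^{-1}\pa_s(\varphi_nf),\varphi_nf}.
\]
On the Fourier support of $\varphi_nf$ the symbol $\zeta/\xi$ has constant sign and
size $\gtrsim\mu/\Lambda$. Hence the numbers
$x_n=T^{-1}\int_J\|Mv\|_{L^2(|s-n|\le1)}^2\,dt$ satisfy
\[
\sup_nx_n\lesssim\frac{T\Lambda}\mu N^2,\qquad\sum_nx_n\lesssim N^2 .
\]
By \eqref{core3} and H\"older's inequality, the left side of \eqref{ls} is
$\lesssim\eps K^C(\sum x_n^2)^{1/4}$. The claim follows.

\textbf{B. The energy increment.} Fix $\lambda\le1$, and let $a=w_{\lambda\mu}$ and
$\eta=\min\{\lambda T/\mu,\ \mu/(\lambda T)\}$. We show that
\begin{equation}\label{w-claim}
\Big|\int_J\Big(\int U_za^2+2\jb{[U,\Pi_\lambda]v_z,a}\Big)\,dt\Big|
\lesssim\eps\,\eta^cB\Big(\sup_J\|a\|+\eps B\Big).
\end{equation}
By \eqref{trunc}, Lemma~\ref{l:comm} and optimization in $K$, it suffices to prove
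this for $U^K$, with $\eta^c$ replaced by $K^{-c}+K^C\eta^c$.

The integral $\int U^K_za^2$ vanishes unless $\lambda\gtrsim K^{-1}$. The commutator
$[U^K,\Pi_\lambda]$ annihilates frequencies $|\xi|\gg K$. Frequencies
$|\xi|\lesssim K^{-2}$ of $v$ contribute $O(\eps K^{-1}Bt^{-1})$ to
$[U^K,\Pi_\lambda]v_z$, because $\|U^K\|_{L^\infty}\lesssim\eps Kt^{-1}$. We are left
with three terms of the form
\[
\int_J\!\int G_za_1a_2\,dt,\qquad a_1\in\{a,\Pi_\lambda a\},\qquad a_2=KMv,
\]
where $M$ has order zero and is supported in $|\xi|\gtrsim K^{-2}$. By \eqref{PMv},
$\|a_1\|_J\lesssim\sup_J\|a\|+\eps B$ and $\|a_2\|_J\lesssim KB$. In each of the
following cases we record the gain over $\eps K^CB(\sup_J\|a\|+\eps B)$.

(i) Let $T\ge\mu/\lambda$. We apply Lemma~\ref{l:nf} with $\ell_1=\lambda$ and
$\ell_2=K^{-2}$. The error gains $(\lambda T)^{-1/2}\le\eta^{1/2}$. By \eqref{core1},
the term $\cT$ gains $\mu^2(\lambda T)^{-2}=\eta^2$.

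(ii) Let $T<\mu/\lambda$ and $\lambda<1$. We apply \eqref{ls} to $a_1$ with
$\Lambda=\lambda$, and gain $\eta^{1/4}$.

(iii) Let $T<\mu$ and $\lambda=1$. We split $a_1$ and $a_2$ at the frequency
$\Lambda\approx\eta^{-3/4}$. If a low frequency factor is present, \eqref{ls} gains
$(\eta\Lambda)^{1/4}\approx\eta^{1/16}$. Otherwise we apply Lemma~\ref{l:nf} with
$\ell_1=\ell_2=\Lambda$. The error gains $\Lambda^{-1}$, and $\cT$ gains
$\mu^2T^{-2}\Lambda^{-3}\approx\eta^{1/4}$.

This proves \eqref{w-claim}.

\textbf{C. Summation.} Let $\theta=\min\{1,\lambda t\}$. The sum of $\eta^c$ over
dyadic $T\le t$ is $O(\theta^c)$. For $t\le t_{\lambda\mu}$ we have
$\int_1^t\gamma_\lambda^c\,dt'/t'\lesssim\theta^c\jb{\log\mu}$, so Lemma~\ref{l:R} gives
$\int_1^t\|\Pi_\lambda R_\mu\|\,dt'\lesssim\eps B\theta^c$. For such $t$ it follows from
\eqref{energy} and \eqref{wlm-eq} that $Y=\sup_{[1,t]}\|a\|$ satisfies
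\[
Y^2\le\|a(1)\|^2+C\eps B\theta^c(Y+\eps B),\qquad\text{so that}\qquad
Y\le\|a(1)\|+C\eps B\theta^{c/2}.
\]
By \eqref{late} the last bound holds for all $t\le T^*$. Taking the supremum over
$\lambda$ and using that $\eps$ is small, we find
$B\lesssim\|\Theta_\mu w(1)\|+\eps\mu^{-c_1}$, uniformly in $T^*$. This gives
\eqref{w-main}.
\end{proof}

Square summation of \eqref{w-main} yields
\begin{equation}\label{w-final}
\|w(t)\|_\flat\lesssim\eps,\qquad\|w(t)\|\lesssim\eps+\eps^2\sqrt{\log\jb t}.
\end{equation}
This completes the proof of \eqref{main-en}. Since $S(-t)u(t)\to u_+$, the bound
\eqref{main-st} follows by weak lower semicontinuity.

The next bound loses powers of $\mu$, but it will be convenient later.

\begin{corollary}\label{c:tail}
We have $\|\cP w_{\lambda\mu}\|\lesssim\eps^2\mu^2t^{-1}\gamma_\lambda^c$.
\end{corollary}

\begin{proof}
By \eqref{wlm-eq} and Lemma~\ref{l:R} we need only consider the commutator. By
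Lemma~\ref{l:comm} and \eqref{w-final} we may assume $\gamma_\lambda\ll1$, and we may
replace $U$ by $U^K$ with an error $O(\eps^2K^{-c}t^{-1})$. Let $\lambda\ll K^{-1}$.
Then $\|U^K\pa_zw_{\lambda\mu}\|\lesssim\eps^2K\lambda t^{-1}$. In the other term,
$\Pi_\lambda(U^K\Theta_\mu q_{ss})$, only frequencies $K^{-1}\lesssim|\xi|\lesssim K$ of
$q$ contribute, and \eqref{bil} gives the bound
$\eps^2K^C\mu^2t^{-1}\gamma_\lambda^{1/2}$. We conclude by optimizing in $K$.
\end{proof}

\section{Scattering}\label{s:sc}

The rate of scattering is set by the self-interaction of waves with frequency
$t^{-1/3}$. The next lemma disposes of the higher frequencies.

\begin{lemma}\label{l:sc}
Let $J=[t_1,t_2]\subset[T,2T]$, and let $\Lambda\ge T^{-1/3}$ be dyadic. Then
\[
\Big\|g(t_2)-g(t_1)+\int_J\frac1{\sqrt{8t}}\,e^{t\pa_z^3}\pa_z(q_{\le\Lambda}^2)\,dt\Big\|
\lesssim\eps^2\big(T^{-\frac14}\Lambda^{-\frac12}+T^{-\frac16}\big).
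\]
\end{lemma}

\begin{proof}
We have $\pa_tg=-E(t)^{-1}N$, where $N=Uq_z=(8t)^{-1/2}(q^2)_z$. By \eqref{ks2},
$\|N_z\|\lesssim\eps^2t^{-3/4}$. Also $\pa_z^{-1}N_{ss}=(Uw)_z-U_zw+U_sq_s$. Splitting
at the frequency $t^{1/2}$, we obtain
\[
\|(E(t)^{-1}-e^{t\pa_z^3})N\|\lesssim t^{-1}\|P_{\le t^{1/2}}\pa_z^{-1}N_{ss}\|+\|P_{>t^{1/2}}N\|
\lesssim\eps^2t^{-\frac54+C\eps}.
\]
So we may replace $E(t)^{-1}$ by $e^{t\pa_z^3}$.

Next we write $q^2=q_{\le\Lambda}^2+\sum_{\lambda>\Lambda}q_\lambda\,p_\lambda$, with
$p_\lambda=q_{\le\lambda}+q_{<\lambda}$. We split $p_\lambda$ at the frequency
$\ell\approx(T\lambda^2)^{-1}\le\lambda$. By \eqref{ks2}, the contribution of
$q_\lambda P_{\le\ell}p_\lambda$ to $g(t_2)-g(t_1)$ is
\[
\lesssim\eps^2T^{\frac12}\lambda\ell^{\frac34}\approx\eps^2T^{-\frac14}\lambda^{-\frac12}.
\]
For the rest we set $A=\pa_z^{-1}q_\lambda$ and $B=\pa_z^{-1}P_{>\ell}p_\lambda$, and use
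\[
3\pa_z(A_zB_z)=\cA_0(AB)-B\cA_0A-A\cA_0B .
\]
From \eqref{known}, Proposition~\ref{p:ks} and
$\cA_0q=-\frac12(Uq)_z+\frac w{4t^2}$ we have
\[
\begin{gathered}
\|A\|+T\|\cA_0A\|\lesssim\eps\lambda^{-1},\qquad\|B\|_{L^\infty}\lesssim\eps\ell^{-\frac14},\\
\|A\|_{L^\infty}\lesssim\eps T^{-\frac12}\lambda^{-2}\min\{\lambda,\lambda^{-1}\}^{\frac14},\qquad
\|\cA_0B\|\lesssim\eps\big(T^{-\frac34}+\ell^{-1}T^{-2+C\eps}\big).
\end{gathered}
\]
We integrate $\cA_0(AB)$ by parts in time. The total contribution is
\[
\lesssim\eps^2\Big(T^{-\frac14}\lambda^{-\frac12}+T^{-\frac34}\lambda^{-\frac74}
+T^{-1+C\eps}\min\{\lambda,\lambda^{-1}\}^{\frac14}\Big),
\]
and we sum over $\lambda>\Lambda\geq T^{-1/3}$.
\end{proof}

Take $\Lambda\approx T^{-1/3}$. By \eqref{ks2}, the integral in the lemma is
$O(\eps^2T^{1/2}\Lambda^{7/4})$. Hence $\|g(t_2)-g(t_1)\|\lesssim\eps^2T^{-1/12}$, and
dyadic summation proves \eqref{main-sc}.

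\section{Integrable data}\label{s:l1}

Here we prove the second bound in \eqref{main-pt}. Fix a finite interval
$[1,T^*]$, and let
\[
D=\sup_{[1,T^*]}t\|U\|_{L^\infty},\qquad m=\eps(1+D).
\]
We will show that $D\lesssim\|u_0\|_{L^1}+m$, which suffices because $\eps$ is small.
The main point is that the low frequency increments of $g$ are small and
localized.

\begin{lemma}\label{l:inc}
Let $\lambda<1$, $\nu\in2^\Z$ and $J=[t_1,t_2]\subset[T,2T]\cap[1,T^*]$. Set
$\beta=\min\{\gamma_\lambda(T),\lambda^{-1}T^{-1/50}\}$. Then
$h=P_\lambda Q_\nu(g(t_2)-g(t_1))$ satisfies
\[
\nu^2\|h\|+\|\jb{\lambda z}h\|\lesssim m\lambda,\qquad
\|h\|\lesssim m\lambda\,\nu^{-\frac12}\jb\nu^{-1}\beta^c .
\]
\end{lemma}

\begin{proof}
We have four bounds for $\|h\|$, up to constants:
\[
m\lambda,\qquad\eps\lambda\nu^{-2},\qquad m\lambda\nu^{-2}\jb\nu^2\gamma_\lambda(T)^c,\qquad
\eps^2T^{-\frac1{50}}.
\]
The first comes from $\cA q=-\frac12(Uq)_z$ and the second from \eqref{w-final}. The
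third comes from Corollary~\ref{c:tail} and
$\|U\pa_zw_{\lambda\mu}\|\lesssim m\lambda t^{-1}$, and the fourth from \eqref{known}.
Geometric means of these give the last bound in the lemma.

It remains to show that $P_\lambda(zg_z)$ changes by $O(m\lambda)$ on $J$. By
\eqref{dict} and \eqref{r-def},
\[
E(t)(zg_z)=\Big(r+\frac w{4t}\Big)+\frac32t(Uq)_z-\frac12q .
\]
The last two terms are acceptable. For the first, \eqref{r0-eq} and \eqref{w-eq} give
\[
\cA\Big(r+\frac w{4t}\Big)=-(Ur_0)_z+F,\qquad F=\frac1{4t}(Uq)_{ss}.
\]
Since $\|Ur_0\|\lesssim mt^{-1}$, we need only bound $\int_JE(t)^{-1}P_\lambda F\,dt$.

If $\lambda T\ge1$ we write $F=-\frac1{2t}\cA w$ and integrate by parts in time. By
\eqref{w-final} the result is $O(\eps/T)=O(\eps\lambda)$.

If $\lambda T\le1$ we write instead $F=(\cA_0-\cA)\pa_z(tUq)$, and integrate the
$\cA$ term by parts. We have $tUq=(t/2)^{1/2}q^2$ and
$\cA_0(q^2)=2q\cA_0q+3(q_z^2)_z$. By \eqref{ks2}, both $q$ and $q_z$ are $O(\eps)$ in
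$L^\infty_sL^2_z$. Bernstein's inequality from $L^1_z$ to $L^2_z$ therefore gives
\[
\|P_\lambda(tUq)\|+T\|P_\lambda\cA_0(tUq)\|\lesssim\eps^2(\lambda T)^{\frac12}\le\eps^2,
\]
and the integral is $O(\eps^2\lambda)$.
\end{proof}

By \eqref{ks2} we may assume that $t\ge2$, and by \eqref{ks1} we have
$|P_{\ge1}U|\lesssim\eps t^{-1}$. We write $P_{<1}g(t)$ as $P_{<1}g(1)$ plus the sum of
the increments $h$ over $\lambda<1$, $\nu$ and dyadic $T\le t$. The first part
corresponds to the wave
\[
P_{<1}S(t-1)u(1)=P_{<1}\Big(S(t)u_0-\int_0^1S(t-t')(uu_x)\,dt'\Big).
\]
Since $\|S(t)\|_{L^1\to L^\infty}\lesssim t^{-1}$ (see \cite{Saut}), this is
$O((\|u_0\|_{L^1}+\eps^2)t^{-1})$. For the increments we claim that
\begin{equation}\label{l1-claim}
|E(t)h|\lesssim t^{-\frac12}\,\Xi_\lambda(z)\,\lambda^{-1}\nu^{\frac12}\|h\|^{\frac38}(m\lambda)^{\frac58},
\end{equation}
where
\[
\Xi_\lambda(z)=1_{\{-z\approx t\lambda^2\}}+\min\{t\lambda^3,(t\lambda^3)^{-1}\}^{\frac18}.
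\]
If $t\lambda^3\le1$ this is Bernstein's inequality. Otherwise we write
$E(t)h=e^{-t\pa_z^3}\tilde h$. By Lemma~\ref{l:inc},
\[
\|\jb{\lambda z}\tilde h\|\lesssim\|\jb{\lambda z}h\|+\frac{\nu^2}{t\lambda}\|h\|\lesssim m\lambda,
\qquad\text{so that}\qquad
\|\jb{\lambda z}^{\frac58}\tilde h\|\lesssim\|h\|^{\frac38}(m\lambda)^{\frac58}.
\]
The Airy kernel at frequency $\lambda$ is $O((t\lambda)^{-1/2})$, and it gains a factor
$(t\lambda^3)^{-1/2}$ outside the region $-z\approx t\lambda^2$. For each $s$ we have
$\|\tilde h\|_{L^1_z}\lesssim\lambda^{-1/2}\|\jb{\lambda z}^{5/8}\tilde h\|_{L^2_z}$, and the part
of $\tilde h$ in $|z|\ge ct\lambda^2$ gains a factor $(t\lambda^3)^{-1/8}$. Taking the $L^2_s$
norm at fixed $z$ and using Bernstein's inequality in $s$, we obtain
\eqref{l1-claim}.

By Lemma~\ref{l:inc}, the right side of \eqref{l1-claim} is
$\lesssim mt^{-1/2}\,\Xi_\lambda\,\nu^{5/16}\jb\nu^{-3/8}\beta^c$. This is summable in $\nu$.
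Moreover $\sum_T\beta^c\lesssim1+\lambda^c|\log\lambda|\lesssim1$ and
$\sum_\lambda\Xi_\lambda(z)\lesssim1$. Thus the increments contribute $O(mt^{-1})$ to $U$,
and the proof of Theorem~\ref{t:main} is complete.

\section{Lower bounds}\label{s:lb}

In this last section we prove Theorem~\ref{t:sharp}.

\subsection*{Proof of part (i)}
Implicit constants may now depend on $u_0$. Let $\tilde g_+(\xi,s)$ be the Fourier
transform of $g_+$ in $z$, and let $n=|\tilde g_+|^2$. For fixed $\xi$, the flow $S(t)$ is a
Schr\"odinger flow in $y$ with group velocity $-2\eta/\xi$. Its standard $L^2$
asymptotics give $n(\xi,s)=|\xi||\hat u_+(\xi,-s\xi)|^2$. Hence
\[
\Phi_\pm(k):=\int_\R n(\xi,k\pm\sqrt3|\xi|)\frac{d\xi}{|\xi|}=F_\mp(-k).
\]

\textbf{A. The constant $\kappa$ is finite and positive.} By Duhamel's formula and
$\|u\|_{L^\infty}\lesssim t^{-3/4}$ we have $|\pa_z|^{-2/5}q(1)\in L^2$. Let
$M=(\xi^2+\ell^2)^{-1/5}$, $\ell>0$. The function $M$ decreases with $|\xi|$, while
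$|\xi|M$ increases. The splitting used in Lemma~\ref{l:comm} therefore gives
$\|\pa_z[M,U_\lambda]q\|\lesssim\|\pa_zU_\lambda\|_{L^\infty}\|Mq\|$, with an absolute constant.
Using $\cA q=-\frac12(Uq)_z$ and \eqref{ks1} we get
\[
\frac d{dt}\|Mq\|^2=-\frac12\int U_z(Mq)^2-\jb{\pa_z[M,U]q,Mq}\le C\eps t^{-1}\|Mq\|^2 .
\]
Letting $\ell\to0$, we find $\|q_\lambda(t)\|\lesssim\lambda^{2/5}t^{C\eps}$. We take
$t=\lambda^{-12}$ and use \eqref{main-sc}. Together with \eqref{main-st}, this yields
\[
\|P_\lambda g_+\|\lesssim\min\{\lambda^{\frac38},\lambda^{-3}\},\qquad
\|\pa_s^2P_\lambda g_+\|\lesssim\lambda .
\]
By interpolation in $s$,
\begin{equation}\label{n-int}
\begin{aligned}
\int_\R\sup_sn\,\frac{d\xi}{|\xi|}&\lesssim\sum_\lambda\lambda^{-\frac12}\|P_\lambda g_+\|^{\frac32}<\infty,\\
\int_{\R^2}|n_{ss}|\,\frac{d\xi\,ds}{|\xi|}&\lesssim\sum_\lambda\|P_\lambda g_+\|<\infty .
\end{aligned}
\end{equation}
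So $\Phi_\pm$ is continuous, tends to zero at infinity, and has $\Phi_\pm''\in L^1$.
It is not identically zero, because $n\ge0$ and $\|g_+\|=\|u_0\|\ne0$. Therefore
$\Phi_\pm''\ne0$, and $\kappa>0$. Finiteness of $\kappa$ will follow from
\eqref{w-limit} and \eqref{w-final}.

\textbf{B. Times $t\approx\lambda^{-1}$.} We have $q=e^{-t\pa_z^3}g_++o_{L^2}(1)$.
Also $e^{t\pa_z^3}e^{-i\sigma z/t}e^{-t\pa_z^3}$ converges strongly to the multiplier
$e^{3i\sigma\xi^2}$. Hence, boundedly as $t\to\infty$,
\[
\widehat{q^2}\Big(t,\frac\sigma t,\zeta\Big)\longrightarrow
\frac1{2\pi}\int_{\R^2}e^{3i\sigma\xi^2-i\zeta s}\,n(\xi,s)\,d\xi\,ds .
\]
Let $W$ be the Fourier transform of $E(t)^{-1}w$. By \eqref{w-eq},
\[
W(t,\xi,\zeta)=W(1,\xi,\zeta)+\zeta^2\int_1^t\frac1{\sqrt{8t'}}\,
e^{-it'\xi^3+i\frac{\zeta^2}{4t'\xi}}\,\widehat{q^2}(t',\xi,\zeta)\,dt' .
\]
We put $\xi=\lambda\xi'>0$, $t=\tau/\lambda$ and $t'=\sigma/\xi$, and let $\lambda\to0$. Then
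$\xi^{1/2}(W(t)-W(1))\to H(\tau\xi',\zeta)$, boundedly on compact sets, where
\[
H(\tau,\zeta)=-\frac1{4\sqrt2\,\pi}\int_{\R^2}e^{-i\zeta s}\,n_{ss}(\xi,s)
\int_0^\tau e^{3i\sigma\xi^2+i\frac{\zeta^2}{4\sigma}}\frac{d\sigma}{\sqrt\sigma}\ d\xi\,ds .
\]
In the variable $\sqrt\sigma$ the inner phase has second derivative at least $6\xi^2$.
By van der Corput's lemma the inner integral is $O(|\xi|^{-1})$, uniformly in $\tau$
and $\zeta$. As $\tau\to\infty$ it tends to
$\sqrt{\pi/3}\,|\xi|^{-1}e^{i\pi/4+i\sqrt3|\xi\zeta|}$. By \eqref{n-int}, $H$ is bounded
and has a limit $H(\infty,\zeta)$, with
\[
|H(\infty,\zeta)|^2=\frac1{96\pi}\Big|\int_\R e^{-i\zeta k}\Phi_\pm''(k)\,dk\Big|^2,\qquad\pm\zeta>0 .
\]
As $\Phi_\pm$ are real, Plancherel's theorem gives $2\int_\R|H(\infty,\zeta)|^2d\zeta=\kappa$.
Now $w$ is real, $\|w_{\lambda\mu}(1)\|\to0$ as $\lambda\to 0$, and
$\int_0^\infty\Pi_\lambda^2\,d\xi/\xi=\log2$ for $\lambda<1$. We conclude that
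\begin{equation}\label{w-limit}
\lim_{\tau\to\infty}\lim_{\lambda\to0}\|w_{\lambda\mu}(\tau/\lambda)\|^2=\kappa_\mu\log2,\qquad
\kappa_\mu:=2\int_\R\Theta_\mu^2|H(\infty,\zeta)|^2\,d\zeta,
\end{equation}
where $\sum_\mu\kappa_\mu=\kappa$.

\textbf{C. Later times.} Only the frequencies $\lesssim\lambda$ of $U$ contribute to
$\int U_zw_{\lambda\mu}^2$. So \eqref{energy}, \eqref{ks1} and Corollary~\ref{c:tail} give
$|\frac d{dt}\|w_{\lambda\mu}\|^2|\lesssim\mu^2t^{-1}\gamma_\lambda^c$. We integrate this up to
$t_{\lambda\mu}$ and then use \eqref{late}. For $t\ge\tau/\lambda$ and $\tau\ge1$ we obtain
\[
\big|\,\|w_{\lambda\mu}(t)\|^2-\|w_{\lambda\mu}(\tau/\lambda)\|^2\big|\lesssim_\mu\tau^{-c}+\lambda^c .
\]
Thus $\|w_{\lambda\mu}(t)\|^2\to\kappa_\mu\log2$ as $\lambda\to0$ and $\lambda t\to\infty$.
By \eqref{w-main} we may sum this over $\mu$, and so
\begin{equation}\label{block}
\|\Pi_\lambda w(t)\|^2\longrightarrow\kappa\log2\qquad\text{as }\lambda\to0,\ \lambda t\to\infty .
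\end{equation}
By \eqref{w-main} again, each $\lambda$ contributes $O(1)$ to $\|w(t)\|^2$, and so do all
$\lambda\le1/t$ together. Hence \eqref{block} implies $\|w(t)\|^2/\log t\to\kappa$. The
other components of the $X$ norm are bounded, so the first assertion in
\eqref{sharp-log} follows.

Finally, $\|w_{\lambda\mu}(t)\|\to\|\Pi_\lambda\Theta_\mu\pa_z^{-1}\pa_s^2g_+\|$ as $t\to\infty$.
By \eqref{w-main} and dominated convergence,
$\|\Pi_\lambda w(t)\|\to\|y^2\pa_x\Pi_\lambda u_+\|$. Then \eqref{block} gives
\[
\lim_{\lambda\to0}\|y^2\pa_x\Pi_\lambda u_+\|^2=\kappa\log2>0,
\]
and therefore $y^2\pa_xu_+\notin L^2$. \qed

\subsection*{Proof of part (ii)}
Fix a real function $\phi\ne0$ with $\hat\phi\in C_c^\infty(\{\frac12<|\xi|<1\})$, and let
$\phi_\lambda=\lambda^{3/4}\phi(\lambda z,\lambda^{1/2}s)$. We choose $u_0$ so that $S(t)u_0$
corresponds to $E(t)g_0$, where
\[
g_0=\eps'\sum_{j\ge1}j^{-2}\phi_{\lambda_j},\qquad\lambda_j=2^{-2^j}.
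\]
The linear flow preserves the $X$ norm. By \eqref{dict},
\[
\|u_0\|_{X(0)}\approx\|g_0\|+\|\pa_z^3g_0\|+\|z\pa_zg_0\|+\|\pa_z^{-1}\pa_s^2g_0\|\lesssim\eps',
\]
so \eqref{data} holds if $\eps'$ is a small multiple of $\eps$.

Let $j$ be large, and put $\lambda=\lambda_j$, $T=\lambda^{-3}$ and
$\Lambda\approx\lambda^{19/20}$. Note that $j\approx\log\log T$ and
$\lambda_{j-1}=\lambda^{1/2}\gg\Lambda$. Duhamel's formula from $t=0$ and the bound
$\|u\|_{L^\infty}\lesssim t^{-3/4}$ show that $\|P_{\le\Lambda}(g(t)-g_0)\|\lesssim\Lambda t^{1/4}$.
Also $\|(E(t)-e^{-t\pa_z^3})\phi_\lambda\|\lesssim t^{-1}$. So for $t\in[T,2T]$ we have
\begin{equation}\label{ex}
q_{\le\Lambda}=\eps'j^{-2}e^{-t\pa_z^3}\phi_\lambda+e_1+e_2,\qquad
\|e_1\|\lesssim\lambda^{\frac15},\qquad\|e_2\|_{L^\infty}\lesssim\lambda^{\frac32}.
\end{equation}
Here $e_2$ collects the terms of $E(t)g_0$ with index greater than $j$, which have
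frequencies $|\xi|\le\lambda^2$.

We insert \eqref{ex} into Lemma~\ref{l:sc} with $J=[T,\tau T]$, $1<\tau\le2$. The
error in that lemma is $O(\lambda^{11/40})$. By \eqref{ks2}, the terms $e_1$ and $e_2$
contribute
\[
\lesssim T^{\frac12}\Lambda\big(\lambda^{\frac15}\Lambda^{\frac34}+\lambda^{\frac32}\big)
\lesssim\lambda^{\frac{29}{80}}.
\]
After rescaling the main term we get
\[
\|g(\tau T)-g(T)\|=\eps'^2j^{-4}\lambda^{\frac14}
\Big\|\int_1^\tau\frac1{\sqrt{8\sigma}}\,e^{\sigma\pa_z^3}\pa_z\big(e^{-\sigma\pa_z^3}\phi\big)^2d\sigma\Big\|
+O(\lambda^{\frac{11}{40}}).
\]
The integrand is continuous in $\sigma$ and nonzero at $\sigma=1$, so the integral is
nonzero for a fixed $\tau$ close to $1$. Since $\lambda^{1/4}=T^{-1/12}$, we obtain
$\|g(t)-g_+\|\gtrsim\eps^2j^{-4}T^{-1/12}$ at $t=T$ or at $t=\tau T$. This is the first
assertion.

For the second, we pair \eqref{ex} at $t=T$ with $e^{-T\pa_z^3}\phi_\lambda$. This
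function is orthogonal to $e_2$ and has $L^1$ norm $\approx\lambda^{-3/4}$. Hence
$\|q(T)\|_{L^\infty}\gtrsim\eps j^{-2}\lambda^{3/4}$, that is,
$\|u(T)\|_{L^\infty}\gtrsim\eps j^{-2}T^{-3/4}$. \qed

\end{document}
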